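\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}

\title[Milnor's conjecture in dimension 3]{Milnor's conjecture in dimension 3 via the Allen--Cahn energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that open $3$-manifolds of nonnegative Ricci curvature have finitely generated fundamental groups. A deck transformation of infinite order produces a minimizer of the Allen--Cahn energy on the universal cover, and Bochner's formula shows that its gradient has parallel direction. Neither minimal surfaces nor Ricci limit spaces are used.
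\end{abstract}

\maketitle

\section{Introduction}

Milnor's conjecture \cite{Mi} predicts that $\pi_1(M)$ is finitely generated whenever $M$ is an open (complete, connected and noncompact) $n$-manifold with $\Ric_M\ge 0$. Bru\`e, Naber and Semola \cite{BNS1,BNS2} disproved it for $n\ge 6$, and a recent preprint of Wu and Yan \cite{WY} gives counterexamples for $n=4,5$.

For $n=3$ the conjecture is true. The first proof is due to Liu \cite{Liu}, who extended the work of Schoen and Yau \cite{SY} on positive Ricci curvature by constructing stable minimal surfaces for a family of perturbed metrics. Pan \cite{Pan} gave a second proof, which rests on the Cheeger--Colding--Naber theory of limit spaces and on group-theoretic reductions of Wilking and Evans--Moser. Huang and Huang \cite{HH} used asymptotic cones to prove finite generation when $b_1(M)\ge n-2$. Cucinotta, Magnabosco and Semola \cite{CMS} reproved and generalized Liu's results using $\mathrm{RCD}$ spaces and the Cheeger--Naber slicing theorem.

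The purpose of this note is to give a proof that needs only classical comparison geometry, basic algebraic topology, and interior estimates for one semilinear elliptic equation.

\begin{mainthm}\label{main}
Every open $3$-manifold $M$ with $\Ric_M\ge 0$ has finitely generated fundamental group.
\end{mainthm}

Here is the idea. By a standard reduction, it is enough to split a line off the universal cover $\tM$ when $\pi_1(M)$ contains an element $\gamma$ of infinite order. We minimize the Allen--Cahn energy
$$\int |\nabla v|^2+(1-v^2)^2$$
among functions with $v\circ\gamma^j=-v$. Such a function has to change sign along an orbit of $\gamma$, and translating by a power of $\gamma$ brings the sign change to a fixed place. Letting $j\to\infty$, we get a minimizer $u$ on $\tM$ that vanishes somewhere. Its energy in a ball of radius $r$ is $O(r^2)$, and the second variation then forces $\nabla u/|\nabla u|$ to be parallel.

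This scheme is modelled on the minimal hypersurface arguments of Schoen--Yau \cite{SY} and Anderson \cite{An}. Replacing the surface by a function simplifies it in two ways. Existence and compactness become textbook facts about a scalar equation. Moreover, the second variation gives rigidity on all of $\tM$ at once, so there is no need to propagate it away from one surface by perturbing the metric as in \cite{Liu}.

The analytic tools are known. The energy bound is standard (compare \cite{CC}), and its use in dimension $3$ goes back to Ambrosio and Cabr\'e \cite{AC}. The test function in the second variation is that of Sternberg and Zumbrun \cite{SZ}. Farina, Mari and Valdinoci \cite[Theorem 1]{FMV} proved that a nonconstant stable solution with such an energy bound splits a manifold with $\Ric\ge0$. Our Lemma \ref{rigid} is essentially a special case of their theorem, and we include a direct proof. Odd functions on a double cover, that is, sections of a real line bundle, were used with this energy by Baldo and Orlandi \cite{BO}. What appears to be new is the construction of the solution from a deck transformation (Lemma \ref{exist}) and its application to $\pi_1(M)$.

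\section{Proof of Theorem \ref{main}}

We use three classical theorems on a complete connected Riemannian manifold $X$. Throughout, $B_r$ is the open ball of radius $r$ about a fixed point $p$, and $A_r=B_{r+1}\setminus B_r$.

\begin{thm}[Splitting theorem \cite{CG1}]\label{split}
If $\Ric_X\ge0$ and $X$ contains a line, as it does when it has at least two ends, then $X$ splits, that is, $X$ is isometric to a product $\R\times\Sigma$.
\end{thm}

\begin{thm}[Soul theorem \cite{CG2}]\label{soul}
If $X$ is open with nonnegative sectional curvature, then it is diffeomorphic to a vector bundle over a closed manifold.
\end{thm}

\begin{thm}[Bishop's comparison {\cite[Chapter 7]{Pe}}]\label{bishop}
If $\dim X=3$ and $\Ric_X\ge 0$, then $\vol(B_s\setminus B_r)\le\frac{4\pi}{3}(s^3-r^3)$ for $0\le r<s$.
\end{thm}

The first step is a well-known reduction, which goes back to \cite{SY}.

\begin{lem}\label{torsion}
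Let $M$ be an open $3$-manifold with $\Ric_M\ge0$. If $\tM$ does not split, then $\pi_1(M)$ is torsion free.
\end{lem}

\begin{proof}
By Theorem \ref{split}, $\tM$ has exactly one end. Hence the first map is onto in the exact sequence
$$H^0(\tM)\to\varinjlim_{K\text{ compact}}H^0(\tM\setminus K)\to H^1_c(\tM)\to H^1(\tM)=0$$
with integer coefficients. By Poincar\'e duality, $H_2(\tM)\cong H^1_c(\tM)=0$. Also $H_k(\tM)=0$ for $k\ge3$, as $\tM$ is a noncompact $3$-manifold. So the simply connected manifold $\tM$ is contractible, by the theorems of Hurewicz and Whitehead. A nontrivial finite cyclic subgroup $C\subset\pi_1(M)$ would make $\tM/C$ a $3$-dimensional $K(C,1)$. This is impossible, since $H_k(C)\ne0$ for every odd $k$.
\end{proof}

For a function $v$ and a measurable set $\Omega$, put
$$e(v)=|\nabla v|^2+(1-v^2)^2,\qquad E(v;\Omega)=\int_\Omega e(v).$$
We say that $u\in H^1(B_R)$ with $|u|\le1$ \emph{minimizes in $B_R$} if
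$$E(u;B_R)\le E(u+\varphi;B_R)$$
for every Lipschitz function $\varphi$ with compact support in $B_R$. The first and second variations then give
\begin{equation}\label{EL}
\Delta u=2u^3-2u
\end{equation}
weakly in $B_R$ and, for all such $\varphi$,
\begin{equation}\label{stable}
\int|\nabla\varphi|^2+(6u^2-2)\varphi^2\ge0.
\end{equation}
By interior elliptic estimates \cite[Chapters 6 and 8]{GT}, weak solutions of \eqref{EL} with $|u|\le 1$ are smooth, and on each compact subset of $B_R$ their derivatives of any given order are bounded independently of $u$. We call $u\colon X\to[-1,1]$ a \emph{minimizer} if it minimizes in every $B_R$.

Theorem \ref{main} will follow from Lemma \ref{torsion} and three facts.

\smallskip
\noindent\textit{Step 1. An element of infinite order yields a minimizer with a zero} (Lemma \ref{exist}).\\
\textit{Step 2. Minimizers have at most quadratic energy growth} (Lemma \ref{energy}).\\
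\textit{Step 3. A minimizer with a zero splits the manifold} (Lemma \ref{rigid}).

\begin{lem}\label{exist}
Let $M$ be a complete connected Riemannian manifold. If $\pi_1(M)$ has an element $\gamma$ of infinite order, then there is a minimizer on $\tM$ that vanishes at some point.
\end{lem}

\begin{proof}
Fix $p\in\tM$. For an integer $j\ge1$, let $D_j$ be the image of $\bigcup_{k\in\Z}\gamma^kB_j$ in the manifold $\tM/\langle\gamma^{2j}\rangle$. It is a relatively compact open set, on which $\gamma$ acts isometrically. We minimize $E(\,\cdot\,;D_j)$ over
$$\mathcal{H}_j=\{v\in H^1_0(D_j)\ |\ v\circ\gamma^j=-v\}.$$
Truncation at $\pm1$ preserves $\mathcal{H}_j$ and does not increase the energy, so there is a minimizing sequence with values in $[-1,1]$. By Rellich's theorem and weak lower semicontinuity, the minimum is attained by a function with values in $[-1,1]$. Extend all such functions by zero, lift them to $\tM$, and call the resulting set $S_j$. Since composition with $\gamma$ preserves both $\mathcal{H}_j$ and the energy, $w\in S_j$ implies $w\circ\gamma^k\in S_j$ for all $k\in\Z$.

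We claim that for each $R$ there is $j(R)$ such that, for $j\ge j(R)$, every $w\in S_j$ minimizes in $B_R$. The deck group acts properly discontinuously and $\gamma$ has infinite order, so we can choose $j(R)>R$ with $d(p,\gamma^mp)>2R$ whenever $|m|\ge j(R)$. For $j\ge j(R)$ the balls $\gamma^{kj}B_R$, $k\in\Z$, are then pairwise disjoint. Given a Lipschitz function $\varphi$ with compact support in $B_R$, the function
$$\Phi=\sum_{k\in\Z}(-1)^k\,\varphi\circ\gamma^{-kj}$$
descends to an element of $\mathcal{H}_j$, supported in two disjoint copies of $B_R$ that are exchanged by $\gamma^j$. Because $e(-v)=e(v)$, the two copies contribute equally, and
$$0\le E(w+\Phi;D_j)-E(w;D_j)=2\big(E(w+\varphi;B_R)-E(w;B_R)\big).$$
This proves the claim.

Let $j\ge j(1)$ and pick $w\in S_j$. By the claim, applied to each $w\circ\gamma^k$, the function $w$ is smooth near every point $\gamma^kp$. Since $w(\gamma^jp)=-w(p)$, there is $k$ with $w(\gamma^kp)\,w(\gamma^{k+1}p)\le0$. Thus $u_j=w\circ\gamma^k\in S_j$ satisfies
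$$u_j(p)\,u_j(\gamma p)\le0.$$
By the claim and the interior estimates, a subsequence of $u_j$ converges smoothly on compact sets to a function $u\colon\tM\to[-1,1]$. For fixed $R$ and $\varphi$, the inequality $E(u_j;B_R)\le E(u_j+\varphi;B_R)$ passes to the limit, so $u$ is a minimizer. Finally $u(p)\,u(\gamma p)\le0$, so $u$ has a zero.
\end{proof}

\begin{lem}\label{energy}
A minimizer $u$ on a complete manifold $X$ satisfies
$$E(u;B_r)\le5\,\vol(A_r)\quad\text{for all } r>0.$$
If $\dim X=3$ and $\Ric_X\ge0$, then $E(u;B_r)\le80\pi r^2$ for $r\ge1$.
\end{lem}

\begin{proof}
Let $\psi$ equal $1$ on $B_r$, $1-2(d(p,\cdot)-r)$ on $A_r$, and $-1$ elsewhere. Put $v=\max(u,\psi)$. Then $v=u$ outside $B_{r+1}$ and $v=1$ on $B_r$. Almost everywhere on $A_r$ we have $e(v)\le e(u)+e(\psi)\le e(u)+5$. Since $u$ minimizes in $B_{r+2}$,
$$E(u;B_r)+E(u;A_r)\le E(v;B_{r+1})\le E(u;A_r)+5\,\vol(A_r).$$
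For the last assertion, Theorem \ref{bishop} gives $\vol(A_r)\le4\pi(r+1)^2\le16\pi r^2$.
\end{proof}

\begin{lem}\label{rigid}
Let $X$ be a complete connected $3$-manifold with $\Ric_X\ge0$. If there is a minimizer $u$ on $X$ that vanishes at some point, then $X$ splits.
\end{lem}

\begin{proof}
Put $f=|\nabla u|$ and $U=\{f>0\}$, and let $\nu=\nabla u/f$ on $U$. We first show that $\nu$ is parallel on $U$. Bochner's formula and \eqref{EL} give
$$\tfrac12\Delta f^2=|\Hess u|^2+\Ric(\nabla u,\nabla u)+(6u^2-2)f^2.$$
Let $\eta$ be Lipschitz with compact support. Take $\varphi=\eta f$ in \eqref{stable} and integrate by parts:
\begin{align*}
0&\le\int f^2|\nabla\eta|^2+\eta^2|\nabla f|^2+\tfrac12\langle\nabla\eta^2,\nabla f^2\rangle+(6u^2-2)\eta^2f^2\\
&=\int f^2|\nabla\eta|^2-\eta^2\big(|\Hess u|^2-|\nabla f|^2+\Ric(\nabla u,\nabla u)\big).
\end{align*}
Outside $U$ we have $\nabla f=0$ almost everywhere. On $U$, for any vector $V$,
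\begin{equation}\label{hess}
\nabla_V\nabla u=(Vf)\,\nu+f\,\nabla_V\nu,\qquad\nabla_V\nu\perp\nu,
\end{equation}
so that $|\Hess u|^2-|\nabla f|^2=f^2|\nabla\nu|^2$. As $\Ric_X\ge0$, we obtain
$$\int_U\eta^2f^2|\nabla\nu|^2\le\int_X f^2|\nabla\eta|^2.$$
For an integer $m\ge1$, let $\eta$ equal $1$ on $B_{2^m}$, $0$ outside $B_{4^m}$, and $2-\frac1m\log_2d(p,\cdot)$ in between. Summing over dyadic annuli and using Lemma \ref{energy},
$$\int_{U\cap B_{2^m}}f^2|\nabla\nu|^2\le\frac1{(m\log2)^2}\sum_{k=m}^{2m-1}4^{-k}E(u;B_{2^{k+1}})\le\frac{320\pi}{m(\log2)^2}.$$
Letting $m\to\infty$ gives $\nabla\nu=0$ on $U$.

It remains to show that $U=X$. By \eqref{hess}, at each point of $U$ the symmetric endomorphism $\Hess u$ has its image in $\R\nu$, so it equals $(\Delta u)\,\nu\otimes\nu$. With \eqref{EL} this gives
$$\nabla f^2=2\Hess u\,(\nabla u)=2(\Delta u)\nabla u=\nabla(1-u^2)^2$$
on $U$. The same identity holds outside $U$, where $\nabla u=0$. Hence $f^2-(1-u^2)^2$ is a constant $c$ on $X$. Then $e(u)\ge|c|$ everywhere, and Lemma \ref{energy} yields
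$$|c|\,\vol(B_r)\le5\big(\vol(B_{r+1})-\vol(B_r)\big)\quad\text{for all }r>0.$$
If $c\neq0$, the volume grows exponentially, contrary to Theorem \ref{bishop}. So $c=0$ and $f=1-u^2$. In particular $|\nabla f|=2|u|f\le2f$, and $f=1$ at a zero $x_0$ of $u$. Integrating along geodesics from $x_0$ gives $f\ge\exp(-2d(x_0,\cdot))>0$.

Thus $\nu=\nabla(\operatorname{artanh}u)$ is a parallel unit gradient field on all of $X$. Its flow is an isometry from $\R\times u^{-1}(0)$ onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\pi_1(M)$ is nontrivial. If $\tM$ did not split, then $\pi_1(M)$ would contain an element of infinite order by Lemma \ref{torsion}, and Lemmas \ref{exist} and \ref{rigid} would show that $\tM$ splits after all. Hence $\tM=\R\times\Sigma$. The surface $\Sigma$ has nonnegative Ricci curvature, that is, nonnegative Gauss curvature, so $M$ has nonnegative sectional curvature. By Theorem \ref{soul}, $M$ is homotopy equivalent to a closed manifold, and $\pi_1(M)$ is finitely generated.
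\end{proof}

The argument also recovers Liu's result \cite{Liu} that $M$ is simply connected unless $\tM$ splits. We close with an example that shows the role of the dimension.

\begin{exmp}
Nabonnand \cite{Na} constructed a complete metric with $\Ric>0$ on $S^1\times\R^3$. Lemma \ref{exist} holds in every dimension, so the universal cover carries a minimizer with a zero. It does not split, because $\Ric>0$. In this dimension Lemma \ref{energy} and volume comparison only give $E(u;B_r)=O(r^3)$, which is too weak for the logarithmic cutoff in Lemma \ref{rigid}.
\end{exmp}

\end{document}
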